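\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb{P}}
\newcommand\A{\mathbb{A}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\LL{\mathbb{L}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\F{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\E{\mathcal{E}}
\newcommand\h{\mathfrak{h}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Determinant cycles on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
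We prove that the determinant of the primitive cohomology is an algebraic class for a pencil of cubic fourfolds with full orthogonal monodromy, and for similar pencils of hypersurfaces of every degree and even dimension.
The cycle comes from a flag variety inside a tower of projective bundles.
It follows that infinitely many $20$-dimensional families of irreducible holomorphic symplectic manifolds, of unbounded dimension and degree, contain a dense set of members with maximal Hodge group all of whose powers satisfy the Hodge conjecture.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a projective irreducible holomorphic symplectic (IHS) manifold, $q$ its Beauville--Bogomolov form, and $T(X)\subset H^2(X,\Q)$ the orthogonal complement of the divisor classes. By the \emph{Hodge group} of $X$ we mean that of $T(X)$. For a very general polarized $X$ of $K3^{[n]}$-type, $n\geq 2$, the space $T(X)$ has dimension $22$ and the Hodge group is all of $SO(T(X))$.

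Much of what is known about cycles on such an $X$ comes from the few locally complete families with a projective model. Among them are the varieties of lines on cubic fourfolds \cite{BD}, the eightfolds of \cite{LLSvS}, and the double EPW cubes of Iliev, G.~Kapustka, M.~Kapustka and Ranestad \cite{IKKR}. There is one Hodge class that these models do not explain. If $T(X)$ has dimension $r$, the line
\[
\textstyle\det T(X)=\bigwedge^r T(X)\subset T(X)^{\otimes r}\subset H^{2r}(X^r,\Q)
\]
consists of Hodge classes. It is not fixed by $O(T(X))$, so it cannot be expressed by divisors and the form $q$. For K3 surfaces Varesco \cite{Var} singled it out as the exceptional class in the Hodge conjecture for powers. That conjecture has been proved for all powers of
\begin{itemize}
\item K3 surfaces with complex multiplication, whose Hodge group is unitary (see \cite{Bus}, \cite{Var}),
\item certain K3 surfaces with $r\leq 8$, by way of the Kuga--Satake variety (see \cite{Flo} and the preprint \cite{OA1}),
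\item varieties of generalized Kummer type, where $r\leq 6$ (see the preprints \cite{FF}, \cite{WW}).
\end{itemize}
A proof for all K3 surfaces was announced in \cite{OA2} and then withdrawn; see also \cite{LS}. We use none of these results.

Our purpose is to construct the determinant cycle for $r=22$. The main result reads as follows; density refers to the classical topology.

\begin{thm}\label{main}
Let $\mathcal{M}$ be a connected component of the moduli space of polarized IHS manifolds of $K3^{[n]}$-type and Beauville--Bogomolov degree $q$.
\begin{enumerate}
\item Suppose that $n-1=a^2+ab+b^2$ with $a,b$ coprime, and that $6(n-1)q$ is a square. Then $\mathcal{M}$ contains a dense set of manifolds $X$, of Picard number one and with Hodge group $SO(T(X))$, such that the Hodge conjecture holds for all powers of $X$.
\item Suppose that $n=3$, with $q$ arbitrary. Then the same holds with Picard number two in place of one.
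\end{enumerate}
\end{thm}

Part (1) covers the varieties of lines ($n=2$, $q=6$) and the eightfolds of \cite{LLSvS} ($n=4$, $q=2$). It also covers $n=2$, $q=6j^2$ for all $j$, including moduli spaces of general type \cite{GHS}. Part (2) covers the double EPW cubes.

The theorem falls short of what one would like in two ways. The dense set that we obtain lies on countably many curves, so we do not reach the very general point of $\mathcal{M}$, although in (1) we reach points with the same Hodge group. For double EPW cubes we do not reach Picard number one.

The cycles are first built on hypersurfaces. Let $d\geq 3$, let $m\geq 3$ be odd, and assume $(d,m)\neq(3,3)$. Consider the pencil
\begin{equation}\label{pencil}
Y_s\subset\PP^m:\qquad x_0^d+s\,x_0^{d-1}x_1+x_1^{d-1}x_2+x_2^{d-1}x_3+\dots+x_m^{d-1}x_1=0 .
\end{equation}
For smooth $Y_s$ put $T_s=H^{m-1}(Y_s,\Q)_{\rm prim}$. Its dimension is $r=\big((d-1)^{m+1}+d-1\big)/d$.

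\begin{thm}\label{hyp}
The general member of \eqref{pencil} is smooth, and for every smooth member the line $\det T_s\subset H^{r(m-1)}(Y_s^r,\Q)$ is spanned by the class of an algebraic cycle. For very general $s$ the Hodge group of $T_s$ is $SO(T_s)$, and the Hodge conjecture holds for all powers of $Y_s$.
\end{thm}

The argument has three steps. In Section \ref{motives} we set up a calculus of exponential sums with values in motives. It shows, in Proposition \ref{class}, that $T_s$ agrees up to a factor of rank one with the motive of Euler's integral for a function ${}_rF_{r-1}$. In Proposition \ref{flag} we realize the product of $r$ such integrals on an open subset of a tower of $\PP^{r-1}$-bundles. The tower contains a flag variety of half its dimension with self-intersection $\pm r!$, and the monodromy identifies its class with the determinant. Finally, in Section \ref{proof}, we pass from cubic fourfolds and quartic surfaces to IHS manifolds and spread the result by Markman's theorem on rational Hodge isometries.

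Several ideas are borrowed. The tower is an iterated Hecke correspondence, and Lemma \ref{vanishing} is an elementary form of the rigidity argument of Heinloth, Ng\^o and Yun \cite{HNY}, adapted to hypergeometric sheaves by Kamgarpour and Yi \cite{KY}. Patrikis \cite{Pat} used such eigensheaves to construct motives in Kuga--Satake theory. Cycles for the determinant of an eigenspace in the cohomology of a curve go back to Schoen \cite{Sch}. Our exponential sums follow \cite{DL99} and \cite{CL}, and geometric proofs of Gauss's multiplication formula are due to Terasoma \cite{Ter}; see also \cite{OY}. Corollary \ref{toric} is a motivic version of a point count in \cite{BCM}. Hypergeometric pencils of cubic fourfolds appear in \cite{RRV}.

\section{Hypergeometric motives}\label{motives}

Until the end of Section \ref{special} we fix a transcendental number $s$ with a compatible system of roots, and work over
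\[
k=\Qb(s^{1/\infty})\subset\C .
\]
The elements of the group $\Qb^\times s^{\Q}$ have roots of all orders in $k$.

\subsection{Motives}
A \emph{motive} is a pure motive over $k$ for homological equivalence, with coefficients in $\Qb$. This category is idempotent complete and has finite-dimensional Hom spaces. By the Krull--Schmidt theorem its Grothendieck ring $K$ is therefore the free abelian group on the indecomposable motives. In particular, an equality of classes in $K$ gives an isomorphism induced by algebraic cycles.

We fix an embedding $\Qb\subset\Qb_\ell$. A motive is \emph{constant} if $\Gal(\bar k/k)$ acts trivially on its $\ell$-adic realization. Motives defined over $\Qb$ are constant, and so are summands of constant motives. Let $K_c\subset K$ be the subring spanned by the constant motives.

A \emph{sheaf} on a $k$-variety $U$ is a constructible sheaf of $\Qb$-vector spaces that becomes constant on finite \'etale covers of the strata of some stratification. For an invertible function $g$ and $a\in\Q/\Z$ we write $g^a$ for the Kummer sheaf. It is trivial when $g\in\Qb^\times s^\Q$.

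We use the equivariant motivic Euler characteristic of \cite{dBN} and \cite[\S3.1]{DL01} in the following form. To a sheaf $\F$ on $U$ it assigns a class $[U,\F]\in K$, with realization $\sum(-1)^iH^i_c(U_{\bar k},\F)$. This class is additive in $U$ and in $\F$, multiplicative for external products, and unchanged by direct image under finite maps. If a finite group $\Gamma$ acts on a smooth projective variety $V$ and $\F$ is the eigensheaf on $V/\Gamma$ of a character $\chi$, then $[V/\Gamma,\F]=[\h(V)^\chi]$.

\subsection{Exponential sums}
Consider symbols $\int_U\F\,\psi(f)$, where $\F$ is a sheaf and $f$ a regular function on $U$. We impose additivity in $U$ and in $\F$, and the rule $\int_{U'}\F\,\psi(f\circ p)=\int_U(p_*\F)\,\psi(f)$ for finite $p\colon U'\to U$. Symbols are multiplied by taking external products and adding the functions. Let $\E$ be the quotient of the resulting ring by the ideal generated by
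\begin{equation}\label{relations}
\int_{\A^1}\psi(z)\qquad\text{and}\qquad\int_{\Gm}z^a\quad(a\neq0),
\end{equation}
with $\LL=\int_{\A^1}1$ inverted. The formula
\[
\varepsilon\Big(\int_U\F\,\psi(f)\Big)=[f^{-1}(0),\F]-[f^{-1}(1),\F]
\]
kills all multiples of \eqref{relations}, so it defines an additive map $\varepsilon\colon\E\to K$. If $x=\int_U\F$ is a symbol with $f=0$, then $\varepsilon(xy)=[U,\F]\,\varepsilon(y)$ for all $y$.

We write $x\equiv y$ if $x-y$ lies in the subring generated by $\LL^{-1}$ and the symbols defined over $\Qb$. In that case $\varepsilon(x)-\varepsilon(y)\in K_c$. If $\F$, $f$ and $g$ are pulled back from $U$, then separating $g=0$ from $g\neq 0$ gives
\begin{equation}\label{linear}
\int_{U\times\A^1}\F\,\psi(f+gz)=\LL\int_{\{g=0\}}\F\,\psi(f).
\end{equation}

For $a\neq0$ put $G(a)=\int_{\Gm}z^a\psi(z)$.

\begin{lem}\label{gauss}
We have $G(a)G(-a)=\LL$ and $\int_{\A^1}\psi(z^2)=G(\frac12)$. If $g=\LL^jG(a_1)\cdots G(a_l)$ with $j\in\Z$ and $\sum a_i=0$, then there is a constant motive $J$ of rank one such that $\varepsilon(gy)=[J]\,\varepsilon(y)$ for all $y\in\E$.
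\end{lem}
\begin{proof}
A change of variables gives $G(a)G(b)=\int_{\Gm^2}z^ay^{a+b}\psi(y(1+z))$. For $a+b=0$ this is $\LL$, by \eqref{linear} and \eqref{relations}. For $a+b\neq0$ it is
\[
G(a+b)\int_{\Gm\setminus\{-1\}}z^a(1+z)^{-a-b}.
\]
The last integral has $f=0$, and its class is that of a rank one summand of $\h^1$ of a Fermat curve. By induction on $l$, the element $g$ is a product of such integrals and a power of $\LL$. The formula for $\psi(z^2)$ follows by direct image under $z\mapsto z^2$.
\end{proof}

Let $\alpha,\beta\in(\Q/\Z)^r$, and let $t\in\Qb^\times s^\Q$ be transcendental. We define
\begin{align*}
H(\alpha,\beta)&=\int_{\{\prod x_i=t\prod y_i\}\subset\Gm^{2r}}\ \prod x_i^{\alpha_i}y_i^{-\beta_i}\ \psi\Big(\sum x_i-\sum y_i\Big),\\
B&=\{x\in(\Gm\setminus\{1\})^r\ |\ x_1\cdots x_r=t\}.
\end{align*}
The element $H(\alpha,\beta)$ depends only on the multisets $\alpha$ and $\beta$. Reading indices modulo $r$, we have on $B$ the sheaves
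\begin{equation}\label{Lj}
\cL_j=\prod_{i}x_i^{\alpha_i}(1-x_i)^{\beta_{i+j}-\alpha_i},\qquad j=1,\dots,r.
\end{equation}

\begin{lem}\label{euler}
For $c\in\Q/\Z$ we have $H(\alpha\sqcup\{c\},\beta\sqcup\{c\})\equiv\LL\,H(\alpha,\beta)$. If $\alpha$ and $\beta$ are disjoint, then for every $j$
\[
H(\alpha,\beta)=\prod_iG(\alpha_i-\beta_{i+j})\int_B\cL_j .
\]
\end{lem}
\begin{proof}
Let $x,y$ be the two variables attached to $c$, and put $x=zy$. The sheaf does not involve $y$, so we may integrate over $y\in\A^1$ by \eqref{linear} and subtract the locus $y=0$. The first term is $\LL\,H(\alpha,\beta)$. In the second we eliminate $z=t\prod y_i/\prod x_i$. As $t^c$ is trivial, the result is defined over $\Qb$.

For the other formula put $x_i=z_iy_{i+j}$. The strata on which some $z_i$ equals $1$ contribute zero by \eqref{relations}. On the rest, take $y_{i+j}(z_i-1)$ as a variable in place of $y_{i+j}$.
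\end{proof}

\begin{prop}[Multiplication formula]\label{mult}
Let $\F$ be a sheaf, $f$ a function and $y$ an invertible function on $U$, and let $c\geq1$. Then
\[
\int_{\{x_0\cdots x_{c-1}=y\}\subset U\times\Gm^c}\F\prod_jx_j^{j/c}\,\psi\Big(f+\sum x_j\Big)
=G(\tfrac12)^{c-1}\int_{\{w^c=y\}\subset U\times\Gm}\F\,\psi(f+cw).
\]
\end{prop}
\begin{proof}
Let $Z=\{(z_1\cdots z_c)^c=y\}\subset U\times\Gm^c$ and $P=\sum z_i^c$. The group $\Gamma=\mu_c^c\rtimes S_c$ acts on $Z$ and fixes $P$. We compute $I=\int_{Z/S_c}\F\,\psi(f+P)$ in two ways.

First we take the direct image to $Z/\Gamma$ and decompose it according to the $S_c$-orbits of characters of $\mu_c^c$. Such an orbit is given by multiplicities $(m_0,\dots,m_{c-1})$ with sum $c$. Divide the functions $z_i^c$ into blocks of sizes $m_j$, and let $N_j$ be the product of the $j$th block. The orbit contributes the integral of $\F\prod N_j^{j/c}\psi(f+P)$ over $Z/(\mu_c^c\rtimes\prod S_{m_j})$. Over $U$, this quotient has as coordinates the elementary symmetric functions of the blocks, subject only to $\prod N_j=y$. If some $m_j\geq2$, the sum of that block is a free coordinate which occurs only in $P$, with coefficient one. The contribution is then zero. The remaining orbit $(1,\dots,1)$ gives the left hand side.

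Next we use on $Z/S_c$ the coefficients of $A(x)=\prod(1-z_ix)=1+a_1x+\dots+a_cx^c$. The only equation is $w^c=y$, where $w=-a_c$. The function $P$ is the coefficient of $x^c$ in $-c\log A(x)$. Hence $P=cw+P'(a_1,\dots,a_{c-1})$, where $P'$ is homogeneous of weight $c$ if $a_i$ has weight $i$. The variables $a_i$ with $c/2<i<c$ enter $P'$ linearly. The coefficient of $a_i$ is the coefficient of $x^{c-i}$ in $-c/A(x)$, that is, $ca_{c-i}$ plus an element of the ideal $(a_1,\dots,a_{c-i-1})$. By \eqref{linear}, integrating these variables gives a factor $\LL^{\lfloor(c-1)/2\rfloor}$ and imposes $a_i=0$ for $i<c/2$. What is left of $P'$ is zero for odd $c$ and $\frac c2a_{c/2}^2$ for even $c$. Lemma \ref{gauss} now gives the right hand side.
\end{proof}

\begin{cor}\label{toric}
Let $\gamma_1,\dots,\gamma_l$ be nonzero integers with sum zero, and let $u\in\Qb^\times s^\Q$ be transcendental. Let $\alpha'$, respectively $\beta'$, be the disjoint union of the groups $\frac1{\gamma_j}\Z/\Z$ for $\gamma_j>0$, respectively $\gamma_j<0$. Then, for some $t\in\Q^\times u$,
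\[
\int_{\{\prod w_j^{\gamma_j}=u\}\subset\Gm^l}\psi\Big(\sum w_j\Big)=G(\tfrac12)^{\,l-\sum|\gamma_j|}\,H(\alpha',\beta').
\]
\end{cor}
\begin{proof}
Rescale $w_j$ by $|\gamma_j|$ and apply Proposition \ref{mult} to each $w_j$ in turn, with $c=|\gamma_j|$. Then change the signs of the new variables that come from the negative $\gamma_j$.
\end{proof}

\subsection{Monodromy}
Suppose that $\alpha$ and $\beta$ are disjoint. By Katz's convolution theorem \cite[Theorem 5.3.1]{Katz}, the cohomology $H^i_c(B_{\bar k},\cL_j)$ vanishes for $i\neq r-1$. In degree $r-1$ it is the fiber $\mathcal{H}$ at $t$ of the irreducible hypergeometric local system of rank $r$ on $\PP^1\setminus\{0,1,\infty\}$ with parameters $\alpha,\beta$. We need the following case of the classification of Beukers and Heckman.

\begin{thm}[{\cite[Theorems 4.8, 5.3, 5.8 and 6.5]{BH}}]\label{BH}
Let $r\geq3$. Assume that $\alpha$ and $\beta$ are disjoint, that each is stable under $x\mapsto-x$, and that $\sum\beta_i-\sum\alpha_i=\frac12$. Assume also that
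\begin{enumerate}
\item no nonzero translation of $\Q/\Z$ preserves both $\alpha$ and $\beta$,
\item neither of them is preserved by the translation by $1/r$,
\item they do not interlace on the circle $\R/\Z$.
\end{enumerate}
Then the monodromy group is Zariski dense in an orthogonal group $O_r$.
\end{thm}

The field $k$ is an abelian extension of $\Qb(t)$, and $SO_r$ is its own commutator subgroup. So under these assumptions the Zariski closure of the image of $\Gal(\bar k/k)$ in $GL(\mathcal{H})$ still contains $SO_r$.

\section{The flag cycle}\label{cycle}

In this section $\alpha$ and $\beta$ are disjoint and $\sum\beta_i-\sum\alpha_i=\frac12$. Let $\kappa$ be the character by which $\Gal(\bar k/k)$ acts on $\sqrt{1-t}$. It is nontrivial, because $1-t$ has simple zeros as an element of any field $\Qb(s^{1/j})$ containing it.

\begin{prop}\label{flag}
There are a smooth projective $k$-variety $\overline B$ and summands $N_1,\dots,N_r$ of $\h(\overline B)$ such that
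\begin{enumerate}
\item $[N_j]-[B,\cL_j]\in K_c$ for every $j$;
\item the realization of $N_1\otimes\dots\otimes N_r$ contains a nonzero class of an algebraic cycle over $\bar k$, on which $\Gal(\bar k/k)$ acts by $\kappa$.
\end{enumerate}
\end{prop}

We begin with some linear algebra. All parameter spaces below are defined over $k$, and we describe them by their $\bar k$-points. Put $M_0=\bar k[z^{\pm1}]$ and $R=\bar k[z^{\pm r}]$. For $0\neq f\in M_0$ let $\ord f$ and $\deg f$ be the lowest and the highest exponent of $f$. A \emph{lattice} is an $R$-submodule $M\subset M_0$ that contains $(z^r-t)^jM_0$ for some $j$. A \emph{neighbor} of $M$ is a subspace $M'\subset M$ of codimension one containing $(z^r-t)M$. The neighbors of $M$ are lattices, and they form a $\PP^{r-1}$.

\begin{lem}\label{basis}
Let $M$ be a lattice. For $i\in\Z$ choose $q_i\in M$ of order $i$ and of the smallest possible degree $\pi(i)$, in such a way that $q_{i+r}=z^rq_i$. Then $\pi$ is a permutation of $\Z$, and the $q_i$ form a basis of $M$ over $\bar k$.
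\end{lem}
\begin{proof}
Every order occurs in $M$, since $t\neq0$. If $\pi(i)=\pi(j)$ with $i<j$, subtracting a multiple of $q_j$ would lower the degree of $q_i$. So $\pi$ is injective, and it is bijective because $\pi(i+r)=\pi(i)+r$. The $q_i$ are independent as their orders differ. If $f\in M$ has order $i$, subtracting a multiple of $q_i$ raises its order without raising its degree. Repeating this we reach zero.
\end{proof}

We call $M$ \emph{general} if $\pi$ is a translation and $q_i(1)\neq0$ for all $i$. The first condition means that $M\cap\langle z^i,\dots,z^{i+j-1}\rangle=0$ for all $i$, where $j=\dim M_0/M$. In that case $\pi(i)=i+j$, and $q_i$ spans $M\cap\langle z^i,\dots,z^{i+j}\rangle$. A general lattice therefore has a unique basis of the form
\[
q_i=a_iz^i+\dots+b_{i+j}z^{i+j},\qquad q_i(1)=1.
\]
In a family of lattices the general ones form an open set. On it the $a_i$ and $b_i$ are invertible functions, periodic in $i$ with period $r$. They define a sheaf
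\[
\cL=\prod_{i\in\Z/r}a_i^{\alpha_i}b_i^{-\beta_i}.
\]

\begin{lem}\label{step}
Let $M$ be a general lattice of codimension $j-1$. Its general neighbors $M'$ are parametrized by $B$, and $\cL(M')=\cL(M)\otimes\cL_j$. This also holds in families.
\end{lem}
\begin{proof}
A neighbor is the kernel of a linear form $\varphi$ on $M$ with $\varphi(q_{i+r})=t\varphi(q_i)$. Its permutation is a translation if and only if $\varphi(q_i)\neq0$ for all $i$. The ratios $x_i=\varphi(q_{i+1})/\varphi(q_i)$ are then periodic, and they are subject only to $x_1\cdots x_r=t$. The neighbor has the basis $q_{i+1}-x_iq_i$, whose values at $z=1$ are $1-x_i$. So it is general exactly when $x\in B$, and then
\[
a_i(M')=\frac{-x_i}{1-x_i}\,a_i(M),\qquad b_{i+j}(M')=\frac1{1-x_i}\,b_{i+j}(M).
\]
Now compare with \eqref{Lj}.
\end{proof}

\begin{lem}\label{vanishing}
Let $M$ be a lattice that is not general, and let $U\subset\PP^{r-1}$ be the variety of its general neighbors. Then $H^*_c(U,\cL)=H^*_c(U,\cL^{-1})=0$.
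\end{lem}
\begin{proof}
We claim that the basis of Lemma \ref{basis} can be chosen with $q_i(1)=0$ for some $i$. This is clear if $\pi$ is a translation. Otherwise there are $i<j$ with $\pi(j)<\pi(i)$. Either $q_j(1)=0$, or we replace $q_i$ by $q_i-\frac{q_i(1)}{q_j(1)}q_j$, which has the same order and degree, and extend this change periodically.

Fix such a basis and such an $i$. For $c\in\Gm$ let $\theta_c$ be the $R$-linear automorphism of $M$ that multiplies $q_l$ by $c$ for $l\equiv i\pmod r$ and fixes the other $q_l$. The $q_l$ have distinct orders and distinct degrees. Hence $\theta_c$ preserves the order and the degree of every $f\in M$. It also preserves $f(1)$. It multiplies the lowest coefficient of $f$ by $c$ if $\ord f\equiv i$, and the highest coefficient by $c$ if $\deg f\equiv\pi(i)$. In the other cases it leaves these coefficients unchanged.

Thus $\Gm$ acts on $U$. It multiplies $a_i$ and $b_{\pi(i)}$ by $c$ and fixes the other functions $a_l$, $b_l$ for $l\in\Z/r$. The pullback of $\cL$ under the action is therefore $c^{\alpha_i-\beta_{\pi(i)}}\boxtimes\cL$. Taking direct images with compact support along $\Gm\times U\to\Gm$, we find that the constant sheaf $H^*_c(U,\cL)$ on $\Gm$ is isomorphic to its twist by $c^{\alpha_i-\beta_{\pi(i)}}$. Since $\alpha_i\neq\beta_{\pi(i)}$, it is zero. The same argument applies to $\cL^{-1}$.
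\end{proof}

Let $\mathcal{G}$ be the variety of chains $M_0\supset M_1\supset\dots\supset M_r$ in which each lattice is a neighbor of the preceding one. It is a tower of $\PP^{r-1}$-bundles, so it is smooth of dimension $r(r-1)$. Consider the open subsets
\[
\Omega=\{M_r\text{ is general}\}\ \supset\ \Omega^\circ=\{\text{all }M_j\text{ are general}\},
\]
with the sheaf $\cL=\cL(M_r)$. The lattice $M_0$ is general, with all $a_i=b_i=1$. By Lemma \ref{step},
\[
(\Omega^\circ,\cL)\simeq(B^r,\cL_1\boxtimes\dots\boxtimes\cL_r).
\]

Let $\Phi\subset\mathcal{G}$ be the locus where $M_r=(z^r-t)M_0$. It is the variety of complete flags in the $r$-dimensional space $W=M_0/(z^r-t)M_0$, so it has half the dimension of $\mathcal{G}$. The lattice $(z^r-t)M_0$ is general, with $q_i=(z^{i+r}-tz^i)/(1-t)$. Hence $\Phi\subset\Omega$ and
\[
\cL|_\Phi=(1-t)^{\sum\beta_i-\sum\alpha_i}=(1-t)^{1/2}.
\]
This sheaf is trivial over $\bar k$. A trivialization defines a cycle class $[\Phi]\in H^{r(r-1)}(\Omega_{\bar k},\cL)$.

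\begin{lem}\label{nonzero}
The restriction of $[\Phi]$ to $\Omega^\circ$ is nonzero.
\end{lem}
\begin{proof}
We first compute the normal bundle of $\Phi$. A first order deformation of the submodule $(z^r-t)M_0$ is determined by the action of $z^r-t$ on the deformed quotient. This action is $\epsilon\xi$ for some $\xi\in\operatorname{End}(W)$, where $\epsilon^2=0$. If the deformation comes from a tangent vector to $\mathcal{G}$ at a point of $\Phi$, then $\xi$ maps each step of the flag into the next. Moreover $\xi=0$ only if the vector is tangent to $\Phi$. By comparing ranks, the normal bundle is the bundle of all such endomorphisms, which is the cotangent bundle of $\Phi$. Its top Chern class has degree $\pm r!$. So $[\Phi]$ has nonzero restriction to $\Phi$, and in particular $[\Phi]\neq0$.

It remains to show that $H^*(\Omega_{\bar k},\cL)\to H^*(\Omega^\circ_{\bar k},\cL)$ is bijective. By Poincar\'e duality it suffices that $\cL^{-1}$ have no compactly supported cohomology on $\Omega\setminus\Omega^\circ$. Stratify this set by the largest $j$ for which $M_j$ is not general. By Lemma \ref{step} the stratum is a product $\Omega_j\times B^{r-j-1}$, and $\cL$ is an external product on it. Here $\Omega_j$ consists of the chains $M_0\supset\dots\supset M_{j+1}$ with $M_{j+1}$ general and $M_j$ not. Lemma \ref{vanishing} applies to the fibers of the map that forgets $M_{j+1}$. Hence $H^*_c(\Omega_{j,\bar k},\cL(M_{j+1})^{-1})=0$.
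\end{proof}

\begin{proof}[Proof of Proposition \ref{flag}]
Let $N$ be a common denominator of the $\alpha_i$ and $\beta_i$, and choose $\tau\in k$ with $\tau^N=t$. The equations $x_i=y_i^N$ make
\[
\widetilde B=\{(y,w)\in\Gm^{2r}\ |\ y_1\cdots y_r=\tau,\ y_i^N+w_i^N=1\}
\]
an \'etale cover of $B$ with group $\Gamma=\{\zeta\in\mu_N^r\,|\,\prod\zeta_i=1\}\times\mu_N^r$. The sheaf $\cL_j$ is the eigensheaf of a character $\chi_j$. As $\alpha$ and $\beta$ are disjoint, $\chi_j$ is nontrivial on each of the groups $\mu_N$ that rescale a single $w_i$.

Choose a smooth projective toric compactification $\Sigma$ of $\{y_1\cdots y_r=\tau\}$ on which every $y_i$ extends to a morphism to $\PP^1$. Let $C$ be the projective Fermat curve $y^N+w^N=1$, mapped to $\PP^1$ by $y$, and put
\[
\overline B=\Sigma\times_{(\PP^1)^r}C^r,\qquad N_j=\h(\overline B)^{\chi_j}.
\]
Any proper subset of the $y_i$ is part of a basis of the character lattice of $\Sigma$. On the open orbit the $y_i$ are never all roots of unity, since $\tau$ is transcendental. On every other orbit some $y_i$ is identically $0$ or $\infty$. It follows that the branch divisors $\{y_i^N=1\}$ are smooth and meet transversally. So $\overline B$ is smooth.

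We now examine $\overline B\setminus\widetilde B$. Over the open orbit it is the union of the loci $w_i=0$. Each of these is fixed pointwise by a subgroup on which $\chi_j$ is nontrivial, so they contribute nothing to $[N_j]$. On another orbit, choose $i$ such that $y_i$ is $0$ or $\infty$ there. Dividing $y_i$ by $\tau$ identifies the preimage of this orbit, equivariantly, with the corresponding variety for $\tau=1$, which is defined over $\Qb$. This proves (1).

The chosen trivialization of $\cL|_\Phi$ is a locally constant function on the preimage of $\Phi\cap\Omega^\circ$ in $\widetilde B^r_{\bar k}$. In other words, it is a cycle with coefficients in $\Qb$. The group $\Gamma^r$ acts on this cycle by $(\chi_1,\dots,\chi_r)$, and the Galois group acts by $\kappa$. The same is true of its closure in $\overline B^r_{\bar k}$. The class of the closure is nonzero, because its restriction to $\widetilde B^r_{\bar k}$ is nonzero by Lemma \ref{nonzero}. This proves (2).
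\end{proof}

\section{Special hypersurfaces}\label{special}

We return to the pencil \eqref{pencil}. Put
\[
e=d-1,\qquad D=e^m+1,\qquad D'=D/d,\qquad\text{so that}\quad r=eD'.
\]
Here $D'>1$ is an integer prime to $e$. We name the $m+2$ terms of the equation $F$ of $Y_s$, and attach an integer to each:
\[
\begin{array}{lll}
w_0=x_0^d,\quad& w_*=s\,x_0^ex_1,\quad& w_i=x_i^ex_{i+1}\quad(1\leq i\leq m,\ x_{m+1}=x_1),\\[2pt]
\gamma_0=eD',& \gamma_*=-D,& \gamma_i=(-e)^{m-i}.
\end{array}
\]
Comparing exponents gives $\prod w_j^{\gamma_j}=s^{-D}$. In particular $\sum\gamma_j=0$.

The member $Y_0$ is smooth. Indeed, at a singular point $x_0=0$ and $ex_i^{e-1}x_{i+1}+x_{i-1}^e=0$ for $i\in\Z/m$. Multiplying by $x_i$ gives $w_{i-1}=-ew_i$ cyclically, so all $w_i$ vanish. Then $x_ix_{i+1}=0$, and hence $x_{i-1}=0$, for every $i$. It follows that $Y_s$ is smooth for our transcendental $s$.

Let $\alpha',\beta'$ be the multisets attached to the $\gamma_j$ in Corollary \ref{toric}. Let $\alpha$ and $\beta$ be the multisets of arguments, divided by $2\pi$, of the roots of
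\begin{equation}\label{polys}
P_\alpha=(x-1)\,\frac{x^{eD'}-1}{x^{D'}-1}\prod_{j=2,4,\dots,m-1}\frac{x^{e^j}-1}{x^{e^{j-1}}-1},\qquad
P_\beta=\frac{x^{D}-1}{x^{D'}-1}.
\end{equation}
Since $P_\alpha/P_\beta=\prod(x^{|\gamma_j|}-1)^{\sgn\gamma_j}$, they arise from $\alpha',\beta'$ by deleting common elements. Both have $D-D'=r$ elements.

\begin{lem}\label{parameters}
The pair $\alpha,\beta$ satisfies the assumptions of Theorem \ref{BH}.
\end{lem}
\begin{proof}
The order of an element of $\beta$ divides $D$ but not $D'$. The order of an element of $\alpha$ divides $eD'$ or a power of $e$. As $\gcd(D,eD')=D'$ and $\gcd(D,e)=1$, the two multisets are disjoint. They are symmetric because the polynomials \eqref{polys} are real. From $P_\alpha(0)=-P_\beta(0)$ we get $\sum\beta_i-\sum\alpha_i=\frac12$.

The translations that preserve $\beta$ form the group $\frac1{D'}\Z/\Z$, a proper nonzero subgroup of $\frac1r\Z/\Z$. This group meets $\alpha$ exactly in $0$, so none of its nonzero elements preserves $\alpha$. This gives (1) and (2).

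For $0<x<1$, the number of elements of $\alpha$ in $[0,x]$ minus that of $\beta$ equals
\[
f(x)=\sum_j\sgn(\gamma_j)\big(\lfloor|\gamma_j|x\rfloor+1\big)=1-\sum_j\sgn(\gamma_j)\{|\gamma_j|x\},
\]
where braces denote the fractional part. Near $x=1$ we have $f=0$. Let $x$ tend to $1/d$ from below. Then $\{Dx\}$ tends to $1$, while $\{e^jx\}$ tends to $1/d$ for even $j$ and to $1-1/d$ for odd $j$. Using $\{\gamma_0x\}\leq1$ we find that the limit of $f$ is at least $1+\frac{m-1}2-\frac md$. This exceeds $1$ because $(d,m)\neq(3,3)$. So two values of $f$ differ by at least $2$, which gives (3).
\end{proof}

Let $\mathsf{T}$ be the primitive summand of $\h(Y_s)$. Its complement is a sum of Tate motives.

\begin{prop}\label{class}
For a suitable $t\in\Q^\times s^{-D}$ there are constant motives $J_1,\dots,J_r$ of rank one such that $J_1\otimes\dots\otimes J_r$ is a Tate motive and
\[
[B,\cL_j]-[\mathsf{T}\otimes J_j]\in K_c\qquad(j=1,\dots,r).
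\]
\end{prop}
\begin{proof}
Let $\Xi=(\A^{m+1}\setminus0)/\mu_d$, the complement of the zero section in $\mathcal{O}_{\PP^m}(-d)$. The function $F$ is linear on the fibers of this bundle, so \eqref{linear} gives
\[
\int_\Xi\psi(F)=\LL\int_{Y_s}1-\int_{\PP^m}1 .
\]
Decompose $\Xi$ into torus orbits. The characters of the open orbit are the Laurent monomials of degree divisible by $d$. They are generated by the monomials of $F$, since modulo these $x_0=x_1=\dots=x_m$ and $x_0^d=1$. So the monomials of $F$ satisfy a single relation, given by the primitive vector $\gamma$. The $w_j$ therefore identify the open orbit with $\{\prod w_j^{\gamma_j}=s^{-D}\}$. On any other orbit some $w_j$ vanishes. As all $\gamma_j$ are nonzero, the remaining monomials are independent characters, and a translation removes $s$ from $F$. These orbits give symbols defined over $\Qb$.

We apply Corollary \ref{toric} and Lemma \ref{euler}. The exponent $m+2-\sum|\gamma_j|$ is odd and $G(\frac12)^2=\LL$. After inverting the Gauss sums by Lemma \ref{gauss} we obtain, for some $l\in\Z$,
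\[
\int_B\cL_j\equiv g_j\int_{Y_s}1,\qquad g_j=\LL^l\,G(\tfrac12)\prod_iG(\beta_{i+j}-\alpha_i).
\]
The arguments of the Gauss sums in $g_j$ add up to zero. Let $J_j$ be the motive attached to $g_j$ by Lemma \ref{gauss}. Applying $\varepsilon$ gives the stated congruence.

In the product $g_1\cdots g_r$ every difference $\beta_{i'}-\alpha_i$ occurs once for each pair $(i,i')$. So the multiset of arguments is stable under $x\mapsto-x$. Its sum is zero, hence $\frac12$ occurs an even number of times. From $G(a)G(-a)=\LL$ we conclude that $g_1\cdots g_r$ is a power of $\LL$. Thus $J_1\otimes\dots\otimes J_r$ has the class of a Tate motive, and is one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $T_\ell$ be the realization of $\mathsf{T}$. By Proposition \ref{class}, the virtual Galois module $\mathcal{H}\pm T_\ell$ is a multiple of the trivial one, for some choice of sign. By Lemma \ref{parameters} and Theorem \ref{BH}, the module $\mathcal{H}$ is irreducible, and its dimension is $r=\dim T_\ell$. So $T_\ell\simeq\mathcal{H}$, and the Zariski closure of the Galois group in $O(T_\ell)$ contains $SO(T_\ell)$.

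In particular $\mathsf{T}\otimes J_j$ is indecomposable and not constant. Propositions \ref{flag}(1) and \ref{class}, with the Krull--Schmidt theorem, give isomorphisms of motives over $k$
\[
N_j\simeq(\mathsf{T}\otimes J_j)\oplus C_j,\qquad C_j\text{ constant}.
\]
Expand $N_1\otimes\dots\otimes N_r$ accordingly. The class of Proposition \ref{flag}(2) has a nonzero component in one of the summands. That summand is the product of $\mathsf{T}^{\otimes i}$ with a constant motive, for some $i\leq r$. The component is algebraic, and the Galois group acts on it by $\kappa$.

Since $\kappa$ has order two, a vector of $T_\ell^{\otimes i}$ on which the Galois group acts by $\kappa$ is fixed by $SO(T_\ell)$ and is multiplied by $-1$ by the rest of $O(T_\ell)$. By the first fundamental theorem of invariant theory \cite{Weyl}, there is no such nonzero vector for $i<r$, and for $i=r$ they form the line $\det T_\ell$. So our component spans the line
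\[
\det T_\ell\otimes(J_1\otimes\dots\otimes J_r)_\ell .
\]
The second factor is the realization of a Tate motive. Therefore $\det T_s$ is algebraic, at first with coefficients in $\Qb$, and then with coefficients in $\Q$ because it is a rational line.

The number $s$ is a generic point of the pencil. By specialization of cycles, the determinant is algebraic for every smooth member.

For very general $s$ the Hodge group contains the identity component of the algebraic monodromy group \cite{And}. So it is $SO(T_s)$. The cohomology of a power of $Y_s$ is a sum of Tate twists of spaces $T_s^{\otimes i}$, embedded by algebraic correspondences. By \cite{Weyl} again, the invariants of $SO(T_s)$ in these spaces are spanned by permuted products of copies of the determinant and of the intersection form. The latter is the primitive component of the diagonal. All these classes are algebraic.
\end{proof}

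\begin{rem}
For cubic fourfolds, $(d,m)=(3,5)$, the integers $\gamma_j$ are $22,-33,16,-8,4,-2,1$. Here $r=22$, and $\Phi$ has dimension $231$. For quartic surfaces, $(d,m)=(4,3)$, they are $21,-28,9,-3,1$, and $r=21$.
\end{rem}

\section{The proof of Theorem \ref{main}}\label{proof}

We use the following theorem of Markman \cite{Mar}. Let $M$ and $X$ be projective IHS manifolds of $K3^{[n]}$-type with a Hodge isometry $H^2(M,\Q)\simeq H^2(X,\Q)$. Then an algebraic correspondence induces an isomorphism $H^*(M,\Q)\to H^*(X,\Q)$ which is a Hodge isometry for the Mukai pairings. Its tensor powers are bijective on Hodge classes. So if all powers of $M$ satisfy the Hodge conjecture, then so do all powers of $X$.

\begin{lem}\label{dense}
Let $M$ be a projective IHS manifold of $K3^{[n]}$-type with a rational divisor class $h_0$ of square $q$. Then the points $(X,h)\in\mathcal{M}$ that admit a Hodge isometry $H^2(M,\Q)\simeq H^2(X,\Q)$ are dense.
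\end{lem}
\begin{proof}
Let $(X_0,h)\in\mathcal{M}$ and $V=h^\perp\subset H^2(X_0,\Q)$. By Witt's theorem there is an isometry $\varphi\colon H^2(M,\Q)\to H^2(X_0,\Q)$ with $\varphi(h_0)=h$. The line $\varphi(H^{2,0}(M))$ is a point of the period domain
\[
\mathcal{D}=\{[\sigma]\in\PP(V_\C)\ |\ q(\sigma)=0,\ q(\sigma,\bar\sigma)>0\}.
\]
The group $SO(V_\R)$ acts transitively on $\mathcal{D}$, and its subgroup $SO(V)$ of rational points is dense. So the $SO(V)$-orbit of this point is dense in $\mathcal{D}$. By the local Torelli theorem the deformation space of $(X_0,h)$ is an open subset of $\mathcal{D}$. If $X$ is a deformation with period $g\varphi(H^{2,0}(M))$, where $g\in SO(V)$, then $g\varphi$ is a Hodge isometry.
\end{proof}

A rational Hodge isometry preserves the Picard number and the Hodge group. It is thus enough to find, in each case of Theorem \ref{main}, a single $M$ as in Lemma \ref{dense} with the required properties.

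For (1), let $Y=Y_s$ be a very general cubic fourfold of the pencil \eqref{pencil}. The Mukai lattice of its Kuznetsov component contains a lattice $A_2$ of Hodge classes, whose orthogonal complement is $H^4(Y,\Z)_{\rm prim}$ up to sign and twist. By the assumption on $n$ there is a primitive $v\in A_2$ with $v^2=2n-2$. Let $M$ be the moduli space of stable objects of class $v$, for a generic stability condition. By \cite[Theorem 29.2]{BLMNPS} it is a projective IHS manifold of $K3^{[n]}$-type, and $H^2(M,\Z)$ is Hodge isometric to $v^\perp$. By Theorem \ref{hyp}, it has Picard number one and Hodge group $SO(T(M))$.

The Picard group of $M$ is $v^\perp\cap A_2$. As $A_2$ has discriminant $3$, the square of a generator is $6(n-1)$ times a rational square. So a rational multiple of the generator has square $q$. Finally, by \cite{FFZ} the Chow motive of $M$ is a summand of a sum of Tate twists of motives of powers of $Y$. Hence Theorem \ref{hyp} gives the Hodge conjecture for all powers of $M$.

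For (2), let $S=Y_s$ be a very general quartic surface of the pencil \eqref{pencil}, and let $M=S^{[3]}$. Then $T(M)\simeq T_s$, and the Picard lattice of $M$ is $\langle4\rangle\oplus\langle-4\rangle$. Over $\Q$ this is a hyperbolic plane, so it represents $q$. By \cite{dCM} the motive of $M$ is a summand of a sum of Tate twists of motives of powers of $S$. We conclude by Theorem \ref{hyp} as before. \qed

\begin{cor}
The Hodge conjecture holds for all powers of a dense set of smooth cubic fourfolds whose primitive cohomology has Hodge group $SO_{22}$. It also holds for all powers of a dense set of double EPW cubes with Hodge group $SO_{21}$.
\end{cor}
\begin{proof}
The varieties of lines of cubic fourfolds fill a dense open subset of the moduli space with $n=2$, $q=6$ and divisibility $2$. An algebraic correspondence maps their primitive second cohomology isomorphically onto the primitive cohomology of the cubic \cite{BD}. So the first assertion follows from Theorem \ref{main}(1). The double EPW cubes fill a dense open subset of the moduli space with $n=3$, $q=4$ and divisibility $2$ \cite{IKKR}. So the second follows from Theorem \ref{main}(2).
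\end{proof}

\end{document}
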